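\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\K{{\mathbb K}}
\def\Lm{\Lambda}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Proof}{\par\medbreak\noindent{\it Proof: }}
\newcommand{\qed}{\hfill$\Box$\par\medbreak}
\numberwithin{equation}{section}

\title{Smith theory on loop spaces and\\ the second closed geodesic on Finsler lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it In this paper, we prove that every Finsler metric on a compact space form $S^n/\Gamma$ of odd
dimension $n\ge 39$ has at least two distinct prime closed geodesics, provided that
$|\Gamma|\ge n^22^n$. No non-degeneracy or curvature condition is imposed. Thus in each such dimension
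the second closed geodesic exists on all but finitely many space forms. The proof applies Smith theory
to a non-contractible component of the free loop space and to the loop space of the universal cover,
and obtains two incompatible bounds for the mean index of a solitary closed geodesic.}
\end{abstract}

\section{Introduction and the main results}

In this paper, we are concerned with the question whether every Finsler metric on a compact space form
$M=S^n/\Gamma$ has more than one closed geodesic. Here $\Gamma\subset O(n+1)$ is a finite group acting
freely on $S^n$, and the metric need not be reversible.

For a compact Finsler manifold $(M,F)$, let $\Lm M$ be the Hilbert manifold of $H^1$-loops
$S^1=\R/\Z\to M$. The closed geodesics are the non-constant critical points of the energy
$$ E(\gamma)=\frac12\int_0^1F(\gamma,\dot\gamma)^2dt. $$
We write $c^j(t)=c(jt)$, and call $c$ {\it prime} if it is not a proper iterate. As is usual in Finsler
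geometry, two prime closed geodesics are {\it distinct} if they do not differ by a shift of the
parameter. We denote by $i(c)$, $\nu(c)$, $\hat i(c)=\lim_j i(c^j)/j$ and $P_c$ the Morse index, the
nullity, the mean index and the linearized Poincar\'e map of $c$.

One closed geodesic always exists by the theorem of Lyusternik and Fet. For Riemannian metrics on
spheres, the recent preprints \cite{OAI,CDZ} give infinitely many. Their arguments use the reversal of
loops, and the conclusion fails for Finsler metrics: in 1973 Katok \cite{Kat} found metrics on $S^n$
with exactly $2[\frac{n+1}2]$ prime closed geodesics, and Anosov conjectured that this number is
minimal. However, even the existence of a second closed geodesic is open in general.

Without conditions on the metric, the second closed geodesic was found on $S^2$ by Bangert and Long
\cite{BL} in 2010, and on $S^3$ and $S^4$ by Long and Duan \cite{LD,DL10}. Rademacher and Taimanov
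\cite{RT} treated manifolds with infinite fundamental group in 2022. In higher dimensions the results
on spheres require the metric to be bumpy \cite{DL07,Rad10} or to satisfy curvature conditions
\cite{Rad07,HR}.

For non-simply connected space forms, Xiao and Long \cite{XL} proposed in 2015 to work on the
non-contractible component of $\Lm\R P^{2k+1}$ with coefficients in $\Z_2$. All multiplicities on this
component are odd, so its critical modules behave like rational ones. They computed its equivariant
homology from the Batalin-Vilkovisky (B-V) operator and the Leray-Serre spectral sequence, and derived a
resonance identity. This approach led to two non-contractible closed geodesics on bumpy space forms
\cite{DLX,LX,LLX}, and recently on all bumpy manifolds with fundamental group $\Z_2$ \cite{DLW}. Liu and
Qi \cite{LQ} obtained more closed geodesics on bumpy space forms under an index condition. All these
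multiplicity results assume non-degeneracy. We know of no lens space of dimension at least five on which
a second closed geodesic has been found for every Finsler metric.

The following is our main result.

\begin{theorem}\label{T1}
Let $n\ge39$ be odd and $|\Gamma|\ge n^22^n$. Then every Finsler metric on $S^n/\Gamma$ has at least two
distinct prime closed geodesics. Moreover, there is an absolute constant $C_0$ such that the same holds
whenever $|\Gamma|\ge n^{C_0\log\log n}$.
\end{theorem}

For small groups, including the case of $\R P^n$, we need one condition on a single geodesic. Its
contractible iterates are allowed to be degenerate.

\begin{theorem}\label{T2}
Let $n\ge39$ be odd and $\Gamma\ne\{1\}$, and let $c$ be a shortest non-contractible closed geodesic on a
Finsler $S^n/\Gamma$. Suppose that no eigenvalue of $P_c$ is a root of unity whose order is larger than
$1$ and prime to $|\Gamma|$. Then there are at least two distinct prime closed geodesics.
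\end{theorem}

\begin{remark}
(i) In a fixed dimension only finitely many space forms have $|\Gamma|<n^22^n$. The essential case is
that of lens spaces, since non-cyclic groups are handled by an elementary argument (Step 1 in Section 4).

(ii) These theorems do not solve the problem completely. They say nothing for $5\le n\le 38$ or for $S^n$
itself, and for small $\Gamma$ we cannot remove the condition in Theorem \ref{T2}.
\end{remark}

Write $n=2k+1$. Suppose that there is only one prime closed geodesic, and let $x$ be its closed lift to
$S^n$. We estimate $\hat i(x)$ from both sides, using the following ideas.

(i) As in \cite{XL}, we take coefficients in $\F_p$ with $p$ dividing $|\Gamma|$, and work on a
non-contractible component whose multiplicities are prime to $p$. All components of $\Lm M$ have the same
homology. Hence the Smith inequality for the $p$-th iteration map is sharp on the classes which survive
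in $\Lm M$, and leaves no room for cancellation on this component. In Section 4 this gives
$\hat i(x)\ge\frac{2k}{k+1}(1-\varepsilon)$, where $\varepsilon$ is small for large $\Gamma$.

(ii) On $\Lm S^n$ we apply Smith theory for a large auxiliary prime $\ell$. A class which is present at
length $t$ but dies later forces local homology in almost every degree met between the lengths $\ell t$
and $\ell(t+1)$. Together with the B-V operator of $S^n$, this gives in Section 5 the following upper
bound, where
$$ \delta_n=\prod_{i=1}^{n-1}\Big(1-\frac1{p_i}\Big) $$
and $p_1<p_2<\cdots$ are the primes.

\begin{theorem}\label{T3}
Let $n\ge39$ be odd. If a Finsler metric on $S^n$ has exactly one prime closed geodesic $x$, then
$\hat i(x)\le2-\delta_n$.
\end{theorem}

(iii) The number $\delta_n$ has order $1/\log n$, while $2-\frac{2k}{k+1}$ has order $1/n$. So the two
bounds are incompatible, as we verify in Section 6.

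Playing the Smith inequality against a bound for the lengths of bars is an idea of Shelukhin \cite{She},
and Step 2 of Section 4 adapts his argument with the total length of bars. \c Cineli, Ginzburg and
G\"urel \cite{CGG} used Smith inequalities in this way for Reeb flows, and a comparison of a sublevel set
with its double occurs in \cite{OAI,CDZ}. For upper estimates of mean indices by Lusternik-Schnirelmann
theory, see Rademacher \cite{Rad94}. What we need in Theorem \ref{T3} is the definite gap below $2$.

\section{Preliminaries}

In this section, $N$ is a compact orientable Finsler manifold of dimension $n$ with exactly one prime
closed geodesic $\gamma$, which we normalize to have length $1$. For a union $Y$ of components of $\Lm N$
we put $Y^t=Y\cap\{\sqrt{2E}\le t\}$. The critical levels $t$ are integers. We write $\K$ for a field and
$\dim H_*$ for the total dimension.

\subsection{Critical modules of iterates}

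Let $O(\gamma)$ be the set of orders $e\ge2$ of the roots of unity among the eigenvalues of $P_\gamma$.
Since $P_\gamma\in{\rm Sp}(2n-2)$, we have $|O(\gamma)|\le n-1$. Define
$$ L(j)={\rm lcm}\{e\in O(\gamma)\mid e\text{ divides }j\}, $$
with ${\rm lcm}\,\emptyset=1$. Then $L$ is periodic, $L(j)$ divides $j$, and
$\nu(\gamma^j)=\nu(\gamma^{L(j)})$. Let $C^0_*(\gamma^j)$ be the local homology of $E$ on the
characteristic manifold at $\gamma^j$. It is finitely generated over $\Z$, lies in degrees
$0,\ldots,2n-2$, and carries an action of the isotropy group $\Z_j$. We recall the Gromoll-Meyer theory
\cite{GM} in its Finsler form (\cite{Rad92}, Sections 6--7, and \cite{BL}, Section 3).

\begin{lemma}\label{local}
Let $D_j$ be a slice at $\gamma^j$ and $D_j^-=D_j\cap\{E<E(\gamma^j)\}$.

(i) Up to $S^1$-equivariant deformation and excision, the pair $(\Lm N^{j+1/2},\Lm N^{j-1/2})$ is
$S^1\times_{\Z_j}(D_j^-\cup\{\gamma^j\},D_j^-)$.

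(ii) $H_*(D_j^-\cup\{\gamma^j\},D_j^-)\cong C^0_{*-i(\gamma^j)}(\gamma^{L(j)})$. The generator of $\Z_j$
acts as $\epsilon_jT$, where $T$ is the generator of $\Z_{L(j)}$, $\epsilon_j=1$ for odd $j$, and
$\epsilon_j=(-1)^{i(\gamma^2)-i(\gamma)}$ for even $j$.

(iii) $|i(\gamma^j)-j\,\hat i(\gamma)|\le n-1$.
\end{lemma}

Let $r_j(\K)$ be the dimension of the $\epsilon_j$-eigenspace of $T$ on $C^0_*(\gamma^{L(j)};\K)$, and
$r_j=r_j(\Q)$. These numbers depend only on $L(j)$ and on the parity of $j$. So $r_j$ is periodic, and for
all large primes $\ell$ we have $r_j(\F_\ell)=r_j$ for every $j$. The pair in (i) is a mapping torus. Hence
its homology has dimension bounded in $j$, and lies in degrees within $3n$ of $j\,\hat i(\gamma)$. If
${\rm char}\,\K$ does not divide $j$, then
\begin{equation}\label{loc1}
\dim H_*(\Lm N^{j+1/2},\Lm N^{j-1/2};\K)=2r_j(\K).
\end{equation}
If $\ell$ is a prime not dividing $j$, then $G=\Z_\ell\subset S^1$ acts freely on $S^1\times_{\Z_j}D_j$
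with quotient $(S^1/G)\times_{\Z_j}D_j$. Therefore the Borel cohomology satisfies
\begin{equation}\label{loc2}
\dim H^*_G(\Lm N^{j+1/2},\Lm N^{j-1/2};\F_\ell)=2r_j(\F_\ell).
\end{equation}

\subsection{Bars of the length filtration}

The persistence module $t\mapsto H_*(Y^t;\K)$ is a direct sum of interval modules, called bars. The
infinite bars give a basis of $H_*(Y;\K)$. Let $I(t)$ be the number of infinite bars containing $t$, and
$f(t)$ the number of finite ones. Thus $f(t)$ is the dimension of the kernel of $H_*(Y^t)\to H_*(Y)$. For
regular levels $s<t$, the number $\dim H_*(Y^t,Y^s)$ counts the bars containing exactly one of $s$ and $t$.

\begin{lemma}\label{bars}
Suppose that $H_*(Y;\K)$ is non-zero in infinitely many degrees. Then $\hat i(\gamma)>0$, and the
following hold.

(i) $H_q(Y^t)=0$ for $q>t\,\hat i(\gamma)+3n$, and $H_q(Y,Y^t)=0$ for $q<t\,\hat i(\gamma)-3n$.

(ii) The function $f$ is bounded, and $I(t)=\sum_{q\le t\hat i(\gamma)}\dim H_q(Y)+O(1)$.

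(iii) There is $\lambda>0$ such that all finite bars are shorter than $\lambda$. For regular levels with
$t-s\ge\lambda$,
$$ \dim H_*(Y^t,Y^s)=f(s)+f(t)+I(t)-I(s). $$
\end{lemma}

\Proof The location of the critical modules gives (i), and $\hat i(\gamma)>0$ follows from (i). An
endpoint $j$ of a bar of degree $q$ corresponds to a class of degree $q$ or $q+1$ in the critical module at
level $j$. So $|q-j\,\hat i(\gamma)|\le3n+1$, and the number of endpoints at each level is bounded. This
proves (ii) and (iii). \qed

\subsection{Smith theory}

The next lemma is contained in \cite{Bre}, Chapter III, Sections 3 and 4.

\begin{lemma}\label{smith}
Let $G$ have prime order $\ell$, let $(A,B)$ be a pair of finite $G$-complexes, and take coefficients in
$\F_\ell$.

(i) $\dim H_*(A^G,B^G)\le\dim H_*(A,B)$.

(ii) If $H_q(A)=0$ for all $q>D$, then $H_q(A^G)=0$ and $H^q_G(A,A^G)=H^q(A/G,A^G)=0$ for all $q>D$.
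\end{lemma}

The lemma applies to regular sublevel sets of $E$ and to $G=\Z_\ell\subset S^1$. Indeed, the approximation
by broken geodesics, with a number of vertices divisible by $\ell$, is $G$-equivariant. The $\ell$-th
iteration map identifies $\Lm N^t$ with the fixed set of $G$ in $\Lm N^{\ell t}$.

\section{Topological structure of the loop spaces}

Let $n=2k+1\ge3$. First let $\Gamma$ be cyclic of order $m>1$ with generator $g$, and $M=S^n/\Gamma$. For
$a\in\Z_m$, denote by $\Lm_a$ the component of $\Lm M$ corresponding to $g^a$. By Taimanov \cite{Tai} and
Liu, Long and Xiao \cite{LLX}, the Poincar\'e series of $H^*_{S^1}(\Lm_1;\Q)$ is
\begin{equation}\label{series}
\frac{1-z^{2k+2}}{(1-z^2)(1-z^{2k})}.
\end{equation}
For $m=2$ this is the series found over $\Z_2$ in \cite{XL}.

\begin{lemma}\label{betti}
For every prime $p$ dividing $m$ and every $a\in\Z_m$,
$$ \sum_{q\le T}\dim H_q(\Lm_a;\F_p)=\frac{k+1}k\,T+O(1). $$
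\end{lemma}

\Proof Since $n$ is odd, $g$ lies in $SO(n+1)$, so $g=\exp A$ with $A$ skew-symmetric. The maps
$\exp(tA)$ commute with $\Gamma$ and define a loop $\phi_t$ of diffeomorphisms of $M$. Sending $\gamma(t)$
to $\phi_t(\gamma(t))$ gives homeomorphisms $\Lm_a\to\Lm_{a+1}$. So we may assume $a=1$.

The evaluation map $\Lm_1\to M$ is a fibration with fiber $\Omega S^n$, whose homology has rank one in the
degrees $0,2k,4k,\ldots$ and vanishes otherwise. The base has a cell structure with $2k+2$ cells. Hence the
Leray-Serre spectral sequence gives the upper bound.

For the lower bound, let $P$ be the space of curves $\gamma:\R\to S^n$ with $\gamma(t+1)=g\gamma(t)$. The
circle $\R/m\Z$ acts on $P$ by translation, and its subgroup $\Z/m\Z$ acts freely with quotient $\Lm_1$. So
the map $\Lm_1\times_{S^1}ES^1\to B(\R/\Z)$ factors up to homotopy through $B(\R/m\Z)$. The Euler class of
the circle bundle $\Lm_1\times ES^1\to\Lm_1\times_{S^1}ES^1$ is therefore divisible by $m$, and vanishes
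modulo $p$. The Gysin sequence gives
$$ \dim H^q(\Lm_1;\F_p)=\dim H^q_{S^1}(\Lm_1;\F_p)+\dim H^{q-1}_{S^1}(\Lm_1;\F_p). $$
These spaces are of finite type, so their Betti numbers over $\F_p$ are at least the rational ones. The
coefficients of (\ref{series}) up to degree $T$ add up to $\frac{k+1}{2k}T+O(1)$, which gives the lower
bound. \qed

Next we consider the sphere. By Menichi \cite{Men}, $H_*(\Lm S^n;\Z)$ is free with basis $a_i$ and $b_i$,
$i\ge0$, where $|a_i|=2ki$ and $|b_i|=2k(i+1)+1$. The B-V operator is given by
\begin{equation}\label{BV}
\triangle a_i=i\,b_{i-1},\qquad\triangle b_i=0.
\end{equation}

\begin{lemma}\label{sphere}
Let $\ell$ be a prime, $G=\Z_\ell\subset S^1$ and $q<2k\ell$. Then $\dim H^q_G(\Lm S^n;\F_\ell)\le2$ if
$q\equiv0$ or $1$ modulo $2k$, and $\dim H^q_G(\Lm S^n;\F_\ell)\le1$ otherwise.
\end{lemma}

\Proof The Leray-Serre spectral sequence of $\Lm S^n\times_{S^1}ES^1\to BS^1$ has second page
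$\F_\ell[u]\otimes H^*(\Lm S^n;\F_\ell)$. Its differential $d_2$ is $u$ times the dual of $\triangle$
(cf. Section 2.2 of \cite{XL}). In terms of the dual basis, (\ref{BV}) gives
$d_2(u^jb_{i-1}^*)=\pm i\,u^{j+1}a_i^*$, which is non-zero for $0<i<\ell$. Thus in total degrees below
$2k\ell$ the third page is spanned by the classes $u^j$, $j\ge0$, and $a_i^*$, $0<i<\ell$. The Gysin
sequence of the circle bundle $\Lm S^n\times_GES^1\to\Lm S^n\times_{S^1}ES^1$ gives
$\dim H^q_G\le\dim H^q_{S^1}+\dim H^{q-1}_{S^1}$, and the lemma follows. \qed

\section{The mean index on the non-contractible component}

In this section, we obtain the lower bound for the mean index.

\begin{proposition}\label{lower}
Let $n=2k+1\ge3$ and $m=|\Gamma|>1$. Suppose that a Finsler metric on $M=S^n/\Gamma$ has exactly one prime
closed geodesic $c$. Then the lifted metric on $S^n$ has exactly one prime closed geodesic $x$, and
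\begin{equation}\label{low}
\hat i(x)\ge\frac{2k}{k+1}\,(1-\varepsilon).
\end{equation}
Here $\varepsilon$ is the proportion of those $b$ in the progression $1+m\N$ for which $L(b)\ge m$, and $L$
is the function associated with $c$.
\end{proposition}

\Proof We normalize $c$ to have length $1$, and argue in three steps.

\medskip
{\bf Step 1.} {\it The fundamental group.}

Each non-trivial free homotopy class contains a minimizing closed geodesic. So every element of $\Gamma$ is
conjugate to a power of the element $g$ represented by $c$. A finite group is not the union of the
conjugates of a proper subgroup, hence $\Gamma$ is cyclic and generated by $g$. The closed geodesics in
$\Lm_a$ are the $c^b$ with $b\equiv a$ modulo $m$. In particular,
\begin{equation}\label{min}
c^a\text{ is a minimum of }E\text{ on }\Lm_a\text{ for }1\le a<m.
\end{equation}
All lifts of $c$ to $S^n$ are parameter shifts of one another. So the lift $x$ of $c^m$ is the only prime
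closed geodesic on $S^n$, and $\hat i(x)=m\,\hat i(c)$.

\medskip
{\bf Step 2.} {\it Finite bars are rare on $\Lm_1$.}

Fix a prime $p$ dividing $m$, and take coefficients in $\F_p$. Let $f_a$ and $I_a$ be the functions of
Section 2.2 for $Y=\Lm_a$, and let $\lambda$ satisfy Lemma \ref{bars} (iii) for all $a$. By Lemmas
\ref{bars} and \ref{betti},
\begin{equation}\label{I}
I_a(t)=\beta t+O(1),\qquad \beta=\frac{k+1}k\,\hat i(c),
\end{equation}
with the same $\beta$ for all $a$.

All $p$-th iterates lie in the components indexed by the subgroup $H=p\Z_m$. This subgroup has $m/p$
elements and does not contain $1$. For almost every $s>0$, Lemma \ref{smith} (i) gives
$$ \sum_{h\in H}\dim H_*(\Lm_h^{ps+p\lambda},\Lm_h^{ps})\ge
   \sum_{a\in\Z_m}\dim H_*(\Lm_a^{s+\lambda},\Lm_a^s). $$
We expand both sides by Lemma \ref{bars} (iii) and integrate over $s\in[0,T]$. By (\ref{I}),
$$ \int_0^T\big(I_a(s+\lambda)-I_a(s)\big)ds=\int_T^{T+\lambda}I_a-\int_0^\lambda I_a
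   =\beta\lambda T+O(1). $$
In the same way, $\int_0^T(I_h(ps+p\lambda)-I_h(ps))ds=p\beta\lambda T+O(1)$. Hence the infinite bars
contribute $m\beta\lambda T+O(1)$ to each side, and these contributions cancel. Put
$$ \varphi_a(T)=\frac1T\int_0^Tf_a(s)\,ds,\qquad\varphi_H=\sum_{h\in H}\varphi_h. $$
Since the $f_a$ are bounded and non-negative, what remains implies
$$ \varphi_H(pT)\ge\varphi_H(T)+\varphi_1(T)-\frac CT $$
for a constant $C$. We add these inequalities for $T=p,p^2,\ldots$. Since $\varphi_H$ is bounded, we get
$\sum_j\varphi_1(p^j)<\infty$, and so $\varphi_1(p^j)\to0$.

Every finite bar has length at least $1$. So the number of endpoints of finite bars of $\Lm_1$ in $[0,T]$
is at most $2T\varphi_1(T)+O(1)$. Counting all endpoints by (\ref{loc1}), we obtain
\begin{equation}\label{perfect}
\sum_{b\le T,\ b\equiv1\ ({\rm mod}\ m)}2r_b(\F_p)=\beta T+o(T)\qquad\text{as }T=p^j\to\infty.
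\end{equation}
Here we have used that the multiplicities $b$ on $\Lm_1$ are prime to $p$.

\medskip
{\bf Step 3.} {\it Counting the visible iterates.}

Let $b\equiv1$ modulo $m$ and $L(b)<m$. By (\ref{min}), $c^{L(b)}$ is an isolated minimum. So
$C^0_*(c^{L(b)};\F_p)$ is $\F_p$ in degree $0$, with trivial action. We also have $\epsilon_b=1$. This is
clear for odd $b$. If $b$ is even, then $m$ is odd and $m\ge3$, so $i(c)=i(c^2)=0$ by (\ref{min}). Thus
$r_b(\F_p)=1$.

The left side of (\ref{perfect}) is therefore at least $2(1-\varepsilon)T/m-O(1)$. This gives
$m\beta\ge2(1-\varepsilon)$, which is (\ref{low}). \qed

\section{Proof of Theorem \ref{T3}}

We begin with an elementary estimate.

\begin{lemma}\label{density}
Let $n=2k+1\ge39$, and let $d$ be the density of the set of $j\in\N$ with $L(j)=1$. Then
$d\ge\delta_n\ge2/k$.
\end{lemma}

\Proof Choose a prime divisor of each of the at most $n-1$ elements of $O(\gamma)$. If $j$ is divisible by
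none of these primes, then $L(j)=1$. Hence $d\ge\delta_n$.

For $k=19$ the product $\delta_{39}$ runs over the primes up to $163$, and
$\delta_{39}>0.108>2/19$. Since $p_i\ge i+1$,
$$ \frac{(k+1)\delta_{2k+3}}{k\,\delta_{2k+1}}\ge\frac{k+1}k\Big(1-\frac1{2k+2}\Big)^2\ge1. $$
So $k\,\delta_{2k+1}\ge2$ for all $k\ge19$. \qed

\noindent{\bf Proof of Theorem \ref{T3}:}
We normalize $x$ to have length $1$, and write $\Lm=\Lm S^n$ and $X_j=\Lm^{j+1/2}$ for $j\ge0$. Let $f$ and
$I$ be the functions of Section 2.2 for $Y=\Lm$ and $\K=\Q$, and put
$$ \sigma=\frac{\hat i(x)}2,\qquad R=\lim_{J\to\infty}\frac1J\sum_{j=1}^Jr_j,\qquad
   f_{\max}=\max_{j\ge0}f(j+\tfrac12). $$
By Lemma \ref{bars}, $\sigma>0$ and $f_{\max}<\infty$. Rademacher's resonance identity
(\cite{Rad89}, \cite{Rad92}) says that the mean over $j$ of the Euler characteristics of the
$S^1$-critical modules of $x^j$ is $\frac{k+1}{2k}\hat i(x)$. These modules have dimensions $r_j$, so
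\begin{equation}\label{R0}
R\ge\sigma.
\end{equation}
We continue in five steps.

\medskip
{\bf Step 1.} {\it Upper bounds for $R$.}

By (\ref{loc1}), $2r_j$ is the number of endpoints of bars at level $j$. A finite bar which ends at $j$
contains $j-\frac12$, and one which begins at $j$ contains $j+\frac12$. Hence
\begin{equation}\label{rj}
2r_j\le2f_{\max}+I(j+\tfrac12)-I(j-\tfrac12).
\end{equation}
The homology of $\Lm$ has two generators for every $2k$ degrees. So $I(t)=2\sigma t/k+O(1)$ by Lemma
\ref{bars}, and averaging (\ref{rj}) gives
\begin{equation}\label{up0}
R\le f_{\max}+\frac\sigma k.
\end{equation}
If $L(j)=1$, then $r_j\le\dim C^0_*(x;\Q)=r_1$. We use this bound for such $j$ and (\ref{rj}) for all other
$j$. With $d$ as in Lemma \ref{density}, this gives
\begin{equation}\label{up1}
R\le d\,r_1+(1-d)f_{\max}+\frac\sigma k.
\end{equation}

\medskip
{\bf Step 2.} {\it An estimate at a large prime.}

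Fix an integer $t\ge0$. Let $\ell$ be a large prime and $G=\Z_\ell\subset S^1$, and take coefficients in
$\F_\ell$. All constants below are independent of $\ell$. Put
$$ A=X_{\ell t},\qquad A'=X_{\ell t+\ell-1}. $$
The iteration map identifies the inclusion $A^G\subset\Lm^G$ with $\Lm^{t+1/(2\ell)}\subset\Lm$, and hence
up to homotopy with $X_t\subset\Lm$. Consider the restriction maps
$$ \rho_q:H^q_G(\Lm)\to H^q_G(A^G) $$
for $q$ in the set
$$ J=\{q\in\Z\mid2\sigma\ell t+C<q<2\sigma\ell(t+1)-C\}, $$
where $C$ is a sufficiently large constant. Note that $|J|=2\sigma\ell+O(1)$.

\medskip
{\bf Claim.} {\it For $q\in J$ we have $\dim H^q_G(A^G)=\dim H^*(X_t)$, and}
\begin{equation}\label{claim}
\sum_{q\in J}\dim{\rm coker}\,\rho_q\le2\ell R+O(1).
\end{equation}

In fact, let $q\in J$. By Lemma \ref{bars} (i), $H_i(A)=0$ for all $i\ge q$. By Lemma \ref{smith} (ii), the
map $H^q_G(A)\to H^q_G(A^G)$ is then surjective, and $H^i(X_t)=0$ for $i\ge q$. Each $H^i(BG)$ has dimension
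one, so
\begin{equation}\label{kunneth}
H^q_G(A^G)=\bigoplus_{i\le q}H^i(X_t)\otimes H^{q-i}(BG)
\end{equation}
has the stated dimension.

Again by Lemma \ref{bars} (i), $H^i(\Lm,A')=0$ for $i\le q+1$. The same holds for the Borel cohomology by
the Leray-Serre spectral sequence, so $H^q_G(\Lm)\to H^q_G(A')$ is an isomorphism. Therefore
${\rm coker}\,\rho_q$ is a quotient of the cokernel of $H^q_G(A')\to H^q_G(A)$. The latter cokernel embeds
in $H^{q+1}_G(A',A)$.

The critical levels between $A$ and $A'$ are all prime to $\ell$. By (\ref{loc2}) and the periodicity of
$r_j$,
$$ \dim H^*_G(A',A)\le\sum_{j=\ell t+1}^{\ell t+\ell-1}2r_j=2\ell R+O(1). $$
This proves the claim.

\medskip
{\bf Step 3.} {\it The contribution of the finite bars.}

Choose $t$ with $f(t+\frac12)=f_{\max}$. For some $t'>t$, the kernel of $H_*(X_t;\Q)\to H_*(X_{t'};\Q)$ has
dimension $f_{\max}$. Both spaces have finitely generated integral homology, so the same is true over
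$\F_\ell$ for large $\ell$. Thus the image of $H^*(\Lm)\to H^*(X_t)$ over $\F_\ell$ has codimension at least
$f_{\max}$.

The map $\rho_q$ factors through
$$ H^q_G(\Lm^G)=\bigoplus_{i\le q}H^i(\Lm)\otimes H^{q-i}(BG), $$
and restriction from this space to (\ref{kunneth}) respects the two decompositions. Hence
$\dim{\rm coker}\,\rho_q\ge f_{\max}$ for every $q\in J$. Dividing (\ref{claim}) by $2\ell$ and letting
$\ell\to\infty$, we get
\begin{equation}\label{R1}
R\ge\sigma f_{\max}.
\end{equation}
Put $\theta=R/\sigma$, so that $\theta\ge1$ by (\ref{R0}). By (\ref{up0}) and (\ref{R1}),
$\theta(\sigma-1)\le\sigma/k$. If $\sigma>1$, this gives $\sigma-1\le\sigma/k$. So in any case
$\sigma\le k/(k-1)$, and in particular
\begin{equation}\label{crude}
2\sigma\le k.
\end{equation}

\medskip
{\bf Step 4.} {\it The contribution of the first critical level.}

Now take $t=1$. The space $X_0$ deforms onto the constant loops, which form a retract of $X_1$. So
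(\ref{loc1}) gives $\dim H^*(X_1)=2+2r_1$ for large $\ell$. By (\ref{crude}), every $q\in J$ satisfies
$q<4\sigma\ell\le2k\ell$, and Lemma \ref{sphere} applies. Hence
$$ \dim{\rm coker}\,\rho_q\ge
\begin{cases}2r_1,&\text{if }q\equiv0\text{ or }1\text{ modulo }2k,\\ 2r_1+1,&\text{otherwise.}\end{cases} $$
The first case occurs for $|J|/k+O(1)$ values of $q$. Letting $\ell\to\infty$ in (\ref{claim}), we get
\begin{equation}\label{R2}
R\ge\sigma\Big(2r_1+1-\frac1k\Big).
\end{equation}

\medskip
{\bf Step 5.} {\it Conclusion.}

By (\ref{R1}) and (\ref{R2}), we have $f_{\max}\le\theta$ and $r_1\le\frac12(\theta-1+\frac1k)$.
Substituting these bounds into (\ref{up1}) yields
$$ \theta\Big(\sigma-1+\frac d2\Big)\le\frac\sigma k-\frac d2\Big(1-\frac1k\Big). $$
Suppose that $\sigma=1-\frac d2+\eta$ with $\eta>0$. Since $\theta\ge1$, we obtain
$$ \eta\le\theta\eta\le\frac\eta k+\frac1k-\frac d2\le\frac\eta k, $$
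where the last inequality holds by Lemma \ref{density}. This is impossible. Therefore
$\hat i(x)=2\sigma\le2-d\le2-\delta_n$. \qed

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

Let $n=2k+1\ge39$ and $m=|\Gamma|>1$. Assume by contradiction that a Finsler metric on $S^n/\Gamma$ has
exactly one prime closed geodesic $c$. Proposition \ref{lower} and Theorem \ref{T3} give
$$ \frac k{k+1}(1-\varepsilon)\le1-\frac{\delta_n}2. $$
Together with Lemma \ref{density}, this implies
\begin{equation}\label{eps}
\varepsilon>\eta_n:=\frac{\delta_n}2-\frac1{k+1}\ge\frac1{k(k+1)}>\frac4{n^2}.
\end{equation}
It remains to bound $\varepsilon$ from above. Note that the multiples of an integer $e$ have proportion
$1/e$ in $1+m\N$ if $e$ is prime to $m$, and do not occur in this progression otherwise.

\medskip
\noindent{\bf Proof of Theorem \ref{T2}:}
The shortest non-contractible closed geodesic is $c$. By assumption no element of $O(c)$ is prime to $m$.
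So $L(b)=1$ for all $b\in1+m\N$, and $\varepsilon=0$. This contradicts (\ref{eps}). \qed

\noindent{\bf Proof of Theorem \ref{T1}:}
The function $L$ takes at most $2^{n-1}$ values, and $L(b)$ divides $b$. Hence
$\varepsilon\le2^{n-1}/m$. For $m\ge n^22^n$ this contradicts (\ref{eps}), which proves the first
assertion.

For the second one, Mertens' theorem shows that $\delta_n\log n$ is bounded below by a positive constant.
Since $\eta_n>0$ for every odd $n\ge39$, there is an absolute constant $c_1>0$ with
$\eta_n\ge c_1/\log n$. Put $y=n^3$ and $\tau=1/\log y$.

The $b\in1+m\N$ which are divisible by some $e\in O(c)$ with $e>y$ have proportion at most
$(n-1)/y<\eta_n/4$. For any other $b$, the number $L(b)$ divides the largest divisor $b_y$ of $b$ whose
prime factors are at most $y$. Let $S$ be the set of primes $\ell\le y$ not dividing $m$. For an integer $e$
with all prime factors in $S$, the proportion of $b$ with $b_y=e$ is $e^{-1}\prod_{\ell\in S}(1-1/\ell)$.
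By Rankin's bound $1\le(e/m)^\tau$ for $e\ge m$, the proportion of $b$ with $b_y\ge m$ is at most
$$ m^{-\tau}\prod_{\ell\in S}\frac{1-\ell^{-1}}{1-\ell^{\tau-1}}
   \le m^{-\tau}\exp\Big(O\Big(\tau\sum_{\ell\le y}\frac{\log\ell}\ell\Big)\Big)\le C_1m^{-\tau}, $$
with an absolute constant $C_1$. If $m\ge n^{C_0\log\log n}$, then $m^{-\tau}\le(\log n)^{-C_0/3}$. For a
sufficiently large absolute constant $C_0$ we thus have $C_1m^{-\tau}\le\frac34\eta_n$. Then
$\varepsilon\le\eta_n$, which contradicts (\ref{eps}) and completes the proof. \qed

\end{document}
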